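\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{A direct proof of the inextendibility of timelike complete Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grant, Kunzinger and S\"amann showed that a strongly causal Lorentzian length space whose inextendible timelike geodesics have infinite length admits no regular extension. We derive this theorem directly from the definitions. The proof follows a single curve and compares only lengths, never time separation functions. It needs neither of the two lemmas on which the original proof rests, and it applies to localisable pre-length spaces as well.
\vskip 1em

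\noindent
\emph{Keywords:} Lorentzian length spaces, timelike completeness, maximal curves, inextendibility
\medskip

\noindent
\emph{MSC2020:} 53C23, 53C50, 53B30, 83C75
\end{abstract}

\section{Introduction}

Completeness has been studied as an obstruction to extending a spacetime in two settings. In the analytic one, the extension is a manifold with a metric of low regularity. Following Sbierski's work on the Schwarzschild solution~\cite{Sbi}, Galloway, Ling and Sbierski~\cite{GLS} ruled out $C^0$-extensions of timelike geodesically complete, globally hyperbolic spacetimes. Global hyperbolicity was removed by Graf and Ling~\cite{GL} for Lipschitz extensions, and by Minguzzi and Suhr~\cite{MS} for continuous ones.

In the synthetic setting, both spaces are Lorentzian length spaces in the sense of~\cite{KS} and need not be manifolds. The basic result here is due to Grant, Kunzinger and S\"amann~\cite[Thm.~5.3]{GKS}: a strongly causal Lorentzian length space with the timelike completeness property $(TC)$ is inextendible as a regular Lorentzian length space. Its proof rests on a lemma about the boundary of an extension and on a lemma identifying local and global time separation functions. Beran, Harvey and S\"amann~\cite[Thm.~4.2]{BHS} recently gave a short proof of a variant, in which the embedding must preserve the time separation and the extension must contain globally maximal curves. Neither assumption is made in~\cite{GKS}.

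In this paper we prove the theorem of~\cite{GKS} under its original hypotheses, using only the definitions and four immediate consequences of them. The strategy remains the classical one of finding a geodesic of finite length that leaves the space (cf.~\cite[Prop.~6.16]{BEE}). We choose a locally maximal curve of the extension with exactly one end in the original space. Its part in that space is a geodesic, because any longer competitor could be spliced into it.

Section~\ref{sec:lls} collects the notions we need, and Section~\ref{sec:ext} recalls extensions and geodesics. The proof is in Section~\ref{sec:TC}. In Section~\ref{sec:rel} we compare it with the earlier arguments and identify the ideas it takes from them.

\section{Background on Lorentzian length spaces}\label{sec:lls}

Our terminology is that of~\cite{KS,GKS}. A \emph{Lorentzian pre-length space} $(X,d,\ll,\leq,\tau)$ is a non-empty metric space with a preorder $\leq$, a transitive relation $\ll$ contained in $\leq$, and a lower semicontinuous function $\tau\colon X\times X\to[0,\infty]$. One requires that $\tau(x,y)>0$ if and only if $x\ll y$, and that the reverse triangle inequality
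\[
\tau(x,z)\geq\tau(x,y)+\tau(y,z)\qquad (x\leq y\leq z)
\]
holds. Put $I^+(x)=\{y: x\ll y\}$ and $I^-(x)=\{y:y\ll x\}$. The space is \emph{strongly causal} if the diamonds $I^+(x)\cap I^-(y)$ form a subbase of its topology. A set $V$ is \emph{causally convex} if $x\leq z\leq y$ and $x,y\in V$ imply $z\in V$.

A non-constant, locally Lipschitz curve $\gamma$ is \emph{causal} if $\gamma(s)\leq\gamma(t)$ for all $s<t$, and \emph{timelike} if $\gamma(s)\ll\gamma(t)$ for all $s<t$. Thus all our curves are parametrised towards the future. The \emph{length} of a causal curve on $[a,b]$ is
\[
L_\tau(\gamma)=\inf\Big\{\sum_{i=0}^{N-1}\tau(\gamma(t_i),\gamma(t_{i+1})): a=t_0<\dots<t_N=b\Big\}.
\]
On a half-open interval, the length is the supremum of the lengths of compact subarcs.\footnote{This is the convention of~\cite{BORS}, and the one used in the proof of~\cite[Thm.~5.3]{GKS}. The infimum written in~\cite[Sec.~2]{GKS} is no larger. We only need an upper bound, so our proof covers both.} A causal curve in a set $\Omega$ is \emph{maximal in $\Omega$} if no causal curve in $\Omega$ with the same endpoints is longer.

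An open set $\Omega$ is a \emph{localising neighbourhood} of its points if:
\begin{enumerate}[label=(L\arabic*)]
\item The causal curves in $\Omega$ have uniformly bounded $d$-length.
\item There is a continuous $\omega\colon\Omega\times\Omega\to[0,\infty)$ that makes $\Omega$, with the restricted metric and relations, a Lorentzian pre-length space. Moreover, $I^\pm(x)\cap\Omega\neq\emptyset$ for all $x\in\Omega$.
\item Any two distinct points $x\leq y$ of $\Omega$ are joined by a causal curve $\gamma_{x,y}$ that is maximal in $\Omega$, with $L_\tau(\gamma_{x,y})=\omega(x,y)\leq\tau(x,y)$.
\end{enumerate}
It is \emph{regular} if also:
\begin{enumerate}[label=(L\arabic*),resume]
\item For $x\ll y$ in $\Omega$, the curve $\gamma_{x,y}$ is timelike, and it is longer than every causal curve in $\Omega$ from $x$ to $y$ with a null segment (one on which no two points are related by $\ll$).
\end{enumerate}
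The space is \emph{(regularly) localisable} if each point has a (regular) localising neighbourhood. A \emph{(regular) Lorentzian length space} is a (regularly) localisable space with three further properties: it is causally path connected, it is locally causally closed, and $\tau$ is the supremum of the lengths of connecting causal curves. We will use none of these three.

The following standard facts are all that we need.
\begin{enumerate}[label=(\alph*)]
\item \emph{The sets $I^\pm(x)$ are open}, since $\tau$ is lower semicontinuous.
\item \emph{Length is additive under subdivision of a curve.} By the reverse triangle inequality, adding a point to a partition does not increase the sum. So the infimum may be taken over partitions containing the point of subdivision.
\item \emph{A strongly causal space has a base of causally convex open sets.} The reverse triangle inequality shows that $x\ll y\leq z$ and $x\leq y\ll z$ each imply $x\ll z$. Hence diamonds, and their finite intersections, are causally convex.
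\item \emph{A timelike curve in a localising neighbourhood is injective}, so its subarcs are non-constant. Indeed, $2\omega(x,x)\leq\omega(x,x)<\infty$ excludes $x\ll x$.
\end{enumerate}

\section{Extensions and geodesics}\label{sec:ext}

We recall the two notions from~\cite[Defs.~3.1, 4.1 and~4.5]{GKS} that enter the theorem.

\begin{defi}\label{def:ext}
A Lorentzian pre-length space $(\tilde X,\tilde d,\tilde\ll,\tilde\leq,\tilde\tau)$ is an \emph{extension} of $(X,d,\ll,\leq,\tau)$ if $\tilde X$ is connected and there is an isometry $\iota$ of $(X,d)$ onto a proper open subset of $(\tilde X,\tilde d)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $x\leq y$ implies $\iota(x)\mathrel{\tilde\leq}\iota(y)$, and $x\ll y$ implies $\iota(x)\mathrel{\tilde\ll}\iota(y)$;
\item a curve $\gamma$ in $X$ is causal (timelike) if and only if $\iota\circ\gamma$ is, and then $L_\tau(\gamma)=L_{\tilde\tau}(\iota\circ\gamma)$.
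\end{enumerate}
\end{defi}

We identify $X$ with $\iota(X)$. By (ii), a curve in $X$ has the same causal character and the same length in both spaces, and we write $L$ for that length. The relations on the two spaces may differ, so we write $\tilde I^\pm$ for futures and pasts in $\tilde X$.

\begin{defi}
Let $X$ be localisable. A causal curve $\lambda\colon I\to X$ is a \emph{geodesic} if every $t\in I$ has a neighbourhood $[c,d]$ in $I$ such that $\lambda|_{[c,d]}$ is maximal in some localising neighbourhood of $\lambda(t)$. A geodesic on $[a,b)$ or $(a,b]$ is \emph{inextendible} if it is not the restriction of a geodesic on $[a,b]$.
\end{defi}

In particular, a geodesic that has no limit in $X$ at the open end of its interval is inextendible.

\section{Timelike completeness and inextendibility}\label{sec:TC}

The completeness condition is that of~\cite[Def.~5.1]{GKS}. As there, it concerns both time directions.

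\begin{defi}
A localisable Lorentzian pre-length space has \emph{property $(TC)$} if each of its inextendible timelike geodesics has infinite length.
\end{defi}

The second sentence of the following result is~\cite[Thm.~5.3]{GKS}.

\begin{thm}\label{thm:main}
A strongly causal, localisable Lorentzian pre-length space $X$ with property $(TC)$ has no regularly localisable extension. In particular, a strongly causal Lorentzian length space with property $(TC)$ is inextendible as a regular Lorentzian length space.
\end{thm}

\begin{proof}
Suppose that $\tilde X$ is such an extension. Since $\tilde X$ is connected, $X$ has a boundary point $p$. Take a regular localising neighbourhood $\Omega$ of $p$ in $\tilde X$ and a point $y\in\Omega\cap\tilde I^+(p)$. By (a), $\Omega\cap\tilde I^-(y)$ is a neighbourhood of $p$, so it meets both $X$ and $\tilde X\setminus X$. Choose $x$ in it so that exactly one of $x,y$ lies in $X$. By (L3) and (L4), the curve $\gamma=\gamma_{x,y}\colon[0,1]\to\Omega$ is timelike, maximal in $\Omega$ and of finite length.

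Follow $\gamma$ from its end in $X$ until it first leaves this open set, at parameter $b$. We obtain a timelike curve $\lambda=\gamma|_I$ in $X$, where $I$ is $[0,b)$ or $(b,1]$. By (b), $L(\lambda)\leq L(\gamma)<\infty$. As $\gamma(b)\notin X$, the curve $\lambda$ has no limit in $X$ at $b$. To contradict $(TC)$, it remains to see that $\lambda$ is a geodesic.

Let $t\in I$, and let $U$ be a localising neighbourhood of $\lambda(t)$ in $X$. By (c), $\lambda(t)$ has a neighbourhood $V\subseteq U\cap\Omega$ that is causally convex in $X$. Choose a neighbourhood $[c,d]$ of $t$ in $I$ with $\lambda([c,d])\subseteq V$. Any causal curve $\alpha$ in $X$ from $\lambda(c)$ to $\lambda(d)$ stays in $V$, hence in $\Omega$. Replacing $\gamma|_{[c,d]}$ by $\alpha$ therefore gives a causal curve in $\Omega$ from $x$ to $y$. By (b) and the maximality of $\gamma$, its length satisfies
\[
L(\gamma)-L(\lambda|_{[c,d]})+L(\alpha)\leq L(\gamma)<\infty .
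\]
So $L(\alpha)\leq L(\lambda|_{[c,d]})$. Thus $\lambda|_{[c,d]}$ is maximal in $U$, and $\lambda$ is a geodesic.
\end{proof}

\begin{rem}
The proof does not use (L1), the continuity of $\omega$, the second half of (L4), or Definition~\ref{def:ext}(i). It applies $(TC)$ only to a geodesic without a continuous extension, so the weaker form of $(TC)$ in~\cite[Def.~2.46]{BORS} suffices.
\end{rem}

\section{Relation to other proofs of inextendibility}\label{sec:rel}

Three parts of the original proof are absent from ours.
\begin{itemize}
\item In~\cite[Lemma~3.8]{GKS}, causal path connectedness and a case distinction produce a timelike curve ending on the boundary. The main proof then passes to a second localising neighbourhood, a second curve and a second exit time. We use one neighbourhood in $\tilde X$, one curve and one exit time.
\item The geodesic property is obtained there by showing that short subarcs realise $\tau$, which uses that $\tau$ is a supremum of lengths. One then returns to the local time separation through~\cite[Lemma~4.3]{GKS}, which says that $\omega=\tau$ near the diagonal. Splicing gives maximality in $U$ directly.
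\item The length of the geodesic is computed there as a limit, by continuity of $\omega$. We only use that a subarc is no longer than the whole curve.
\end{itemize}
The identity $\omega=\tau$ is not implicit in our argument, since it can fail under the hypotheses of Theorem~\ref{thm:main}.

\begin{ex}
Let $\tau_0$ be the time separation of Minkowski space, and replace it by $\tau=\tau_0+\tau_0^2$. The reverse triangle inequality persists. On sufficiently fine partitions of a compact causal curve, each term satisfies $\tau_0\leq\tau\leq(1+\varepsilon)\tau_0$, so $L_\tau=L_{\tau_0}$. Localising neighbourhoods, geodesics and $(TC)$ are therefore unchanged, and Theorem~\ref{thm:main} applies. However, $\omega(x,y)\leq\tau_0(x,y)<\tau(x,y)$ for all $x\ll y$ in a localising neighbourhood, and no timelike curve realises $\tau$.
\end{ex}

The closest argument to ours is that of~\cite[Thm.~4.2]{BHS}. It also works in a single neighbourhood of a boundary point, and it needs no causality condition on $X$. But it has two hypotheses that are not available in Theorem~\ref{thm:main}. First, $\iota$ must preserve the time separation. This fails for extensions as simple as the inclusion into the Minkowski plane of the complement of a closed spacelike segment. Second, the extension must be weakly normal, which requires nearby causally related points to be joined by curves realising $\tilde\tau$. This is derived in~\cite[Lemma~2.4]{BHS} from strong causality, by the argument of~\cite[Lemma~4.3]{GKS}, whereas our $\tilde X$ need not be strongly causal. The first two paragraphs of our proof do the work of their argument without its case distinction and limit computation. The third paragraph replaces both additional hypotheses.

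The individual ingredients are known. Looking back from a point $y$ in the future of a boundary point is, up to time orientation, the device of~\cite[Lemma~2.17]{Sbi}, and it is applied directly to maximal curves in~\cite{BHS}. Strong causality is already used to confine competing curves in~\cite{GKS}, and the form (c) appears in~\cite[Sec.~2.1]{BORS}. Splicing is the usual reason why subarcs of maximal curves are maximal (cf.~\cite[Prop.~2.34]{KS}). Our contribution is the observation that these suffice for the full theorem, with no comparison of time separation functions on either space.

\end{document}
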